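\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of Manoussakis' conjecture on Hamiltonian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The following statement was conjectured by Y.~Manoussakis (1992) and proved by
S.~Kh.~Darbinyan (2020).

\smallskip
\noindent\textbf{Theorem.} \emph{A 2-strong digraph on $n$ vertices is
Hamiltonian if $d(x)+d(y)+d(w)+d(z)\geq 4n-3$ whenever $\{x,y\}$ and $\{w,z\}$
are different pairs of non-adjacent vertices.}

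\smallskip
We give a short proof, whose only outside ingredient is Menger's theorem. By
adding four elementary inequalities, we show that any two vertices of such a
digraph lie on a common cycle. The argument of Bondy and Thomassen for Meyniel's
theorem then completes the proof.
\end{abstract}

\section{Introduction}

All digraphs below are finite and have no loops or parallel arcs; cycles of
length two are allowed. Paths and cycles are directed and do not repeat
vertices. We call a digraph \emph{Hamiltonian} when it has a spanning cycle. For
an account of degree conditions that force such a cycle, see \citet{BG}. A
classical one is the following.

\begin{theorem}[\citealp{Mey}]\label{thm:meyniel}
A strong digraph on $n\geq 2$ vertices is Hamiltonian if any two non-adjacent
vertices have degree sum at least $2n-1$.
\end{theorem}

\citet{BT} found a short proof of Theorem~\ref{thm:meyniel}, and \citet{BL}
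extended the theorem to cycles through a prescribed set of vertices.
\citet{Man} considered a condition that involves two non-adjacent pairs at once.

\begin{definition}
A digraph on $n$ vertices satisfies condition $(M)$ if
\[
d(x)+d(y)+d(w)+d(z)\geq 4n-3
\]
for any two different pairs $\{x,y\}$ and $\{w,z\}$ of non-adjacent vertices.
The two pairs may have a vertex in common.
\end{definition}

\begin{conjecture}[\citealp{Man}]\label{conj}
Condition $(M)$ forces a spanning cycle in every 2-strong digraph.
\end{conjecture}

The complete bipartite digraphs with parts of sizes $(n-1)/2$ and $(n+1)/2$ show
that $4n-3$ cannot be lowered to $4n-4$ \citep[see][]{Ning}. The existence of a
cycle on at least $n-1$ vertices under the hypotheses of the conjecture follows
from a theorem of Darbinyan \citep[see][]{Dar18}, and was also proved by
\citet{Ning}. The full conjecture was then settled by Darbinyan.

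\begin{theorem}[\citealp{Dar20}]\label{thm:main}
Every 2-strong digraph on $n\geq 3$ vertices that satisfies condition $(M)$ is
Hamiltonian.
\end{theorem}

Under $(M)$, at most one non-adjacent pair $\{y,z\}$ violates the inequality of
Theorem~\ref{thm:meyniel}. Darbinyan's proof, the only earlier one known to us,
quotes from his previous work that it suffices to find a cycle through $y$ and
$z$, and that a counterexample has a cycle missing only $y$
\citep[Theorems 3.3 and 3.6]{Dar20}. A long case analysis of the chords of the
latter cycle then produces the former.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. We
keep Darbinyan's idea of looking for a cycle through the exceptional pair. The
new step is Lemma~\ref{lem:key}, which finds this cycle by counting neighbours on
two shortest paths. It needs no long cycle and no analysis of chords. The cycle
is then extended by the method of Bondy and Thomassen, which we present in full.
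No result of \citet{Dar20} is assumed, and neither is
Theorem~\ref{thm:meyniel}.

Lemma~\ref{lem:key} concerns only non-adjacent pairs that share a vertex, so it
immediately gives the following theorem as well.

\begin{theorem}\label{thm:two}
Let $D$ be a 2-strong digraph on $n$ vertices in which
$d(y)+2d(z)+d(u)\geq 4n-3$ whenever $y,z,u$ are distinct and $z$ is adjacent to
neither $y$ nor $u$. Then any two vertices of $D$ lie on a common cycle.
\end{theorem}

The bound in Theorem~\ref{thm:two} cannot be lowered to $4n-4$ either; see the
remark in Section~\ref{sec:prelim}. Our argument leaves the next question open.

\begin{problem}
Is every digraph that satisfies the hypotheses of Theorem~\ref{thm:two}
Hamiltonian?
\end{problem}

\section{Terminology and notation}

Let $D$ be a digraph with vertex set $V(D)$. We write $x\to y$ when $xy$ is an
arc. Distinct vertices are \emph{non-adjacent} if no arc joins them in either
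direction. Put $N^+(x)=\{w: x\to w\}$ and $N^-(x)=\{w: w\to x\}$. For
$X\subseteq V(D)$, put
\[
d^+(x,X)=|N^+(x)\cap X|,\qquad d^-(x,X)=|N^-(x)\cap X|,
\]
and $d(x,X)=d^+(x,X)+d^-(x,X)$. We drop $X$ from this notation when $X=V(D)$.
Deleting the vertices of $X$ gives the digraph $D-X$, and $D-x$ stands for
$D-\{x\}$.

An \emph{$(x,y)$-path} starts at $x$ and ends at $y$; if $x=y$, it is a single
vertex. For a path $P$, we write $|P|$ for its number of vertices and $I(P)$ for
its \emph{interior}, the set of its vertices other than the ends. A vertex $v$
outside a path $x_1\ldots x_k$ \emph{can be inserted} into it if
$x_i\to v\to x_{i+1}$ for some $i<k$. A cycle is \emph{maximal} if its vertex
set is not a proper subset of the vertex set of another cycle.

The digraph $D$ is \emph{strong} if it has an $(x,y)$-path for all vertices $x$
and $y$. It is \emph{2-strong} if it has at least three vertices and $D-X$ is
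strong whenever $|X|\leq 1$.

\section{Auxiliary known results}

We use the following case of Menger's theorem \citep[see][]{BG}.

\begin{theorem}[Menger]\label{thm:menger}
If $y$ and $z$ are non-adjacent vertices of a 2-strong digraph, then there are
two $(y,z)$-paths with disjoint interiors.
\end{theorem}

The next two counting facts are standard.

\begin{lemma}\label{lem:count}
Let $u$ and $v$ be vertices of a digraph $D$.
\begin{enumerate}
\item[(i)] If $X\subseteq V(D)$ and at most $k$ vertices $w\in X$ satisfy
$u\to w\to v$, then $d^+(u,X)+d^-(v,X)\leq |X|+k$.
\item[(ii)] If $v$ lies outside a path $P$ and cannot be inserted into it, then
$d(v,V(P))\leq |P|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the sets $N^+(u)\cap X$ and $N^-(v)\cap X$ share at most $k$ vertices.
For (ii), let $P=x_1\ldots x_t$. For each $i<t$, at most one of $x_iv$ and
$vx_{i+1}$ is an arc. The only other possible arcs between $v$ and $P$ are $vx_1$
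and $x_tv$.
\end{proof}

The following lemma is the argument of \citet{BT}. We write it out because we
need it for every maximal cycle, not just for a longest one.

\begin{lemma}\label{lem:BT}
Let $D$ be a strong digraph on $n$ vertices, and let $C$ be a maximal cycle that
is not spanning. Then there are non-adjacent vertices $u\in V(C)$ and
$v\notin V(C)$ with $d(u)+d(v)\leq 2n-2$.
\end{lemma}

\begin{proof}
For $a,b\in V(C)$, possibly equal, an \emph{ear from $a$ to $b$} is a path
$v_1\ldots v_s$ in $D-V(C)$, $s\geq 1$, with $a\to v_1$ and $v_s\to b$. Its
\emph{span} is the least positive number of steps along $C$ that lead from $a$ to
$b$. Ears exist because $D$ is strong. Choose $a$, $b$ and an ear from $a$ to $b$
so that the span $g$ is minimum, and let $v$ be the first vertex of this ear.
Write $C=x_1\ldots x_mx_1$ with $a=x_m$ and $b=x_g$, where $1\leq g\leq m$.

Put $P=x_g\ldots x_m$, and let $P^*$ be a longest $(x_g,x_m)$-path with
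$V(P)\subseteq V(P^*)\subseteq V(C)$. The path $P^*$ and the chosen ear form a
cycle through $v$. As $C$ is maximal, $P^*$ misses a vertex $u$ of $C$, and
necessarily $u\in\{x_1,\ldots,x_{g-1}\}$.

Let $1\leq j<g$. No path between $v$ and $x_j$, in either direction, has its
interior disjoint from $V(C)$. Indeed, such a $(v,x_j)$-path would give an ear
from $x_m$ to $x_j$, of span $j<g$. Such an $(x_j,v)$-path, followed by the chosen
ear, would contain an ear from $x_j$ to $x_g$, of span $g-j<g$.

In particular, $v$ is adjacent to none of $x_1,\ldots,x_{g-1}$, and so not to
$u$. Moreover, no vertex $w$ of $X=V(D)\setminus(V(C)\cup\{v\})$ satisfies
$u\to w\to v$ or $v\to w\to u$. Two applications of Lemma~\ref{lem:count}(i) give
\begin{equation}\label{eq:outside}
d(u,X)+d(v,X)\leq 2(n-m-1).
\end{equation}
The vertex $v$ cannot be inserted into $P$, since $C$ is maximal, and $u$ cannot
be inserted into $P^*$, by the choice of $P^*$. Hence Lemma~\ref{lem:count}(ii)
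gives
\begin{align}
d(v,V(C))&=d(v,V(P))\leq |P|+1,\label{eq:v}\\
d(u,V(C))&\leq |P^*|+1+2(m-|P^*|-1)\leq 2m-|P|-1.\label{eq:u}
\end{align}
The sum of \eqref{eq:outside}, \eqref{eq:v} and \eqref{eq:u} is
$d(u)+d(v)\leq 2n-2$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We now come to the main step. It assumes no degree condition.

\begin{lemma}\label{lem:key}
Let $D$ be a 2-strong digraph on $n$ vertices, and let $y$ and $z$ be distinct
vertices that lie on no common cycle. Then $y$ and $z$ are non-adjacent.
Moreover, after possibly interchanging $y$ and $z$, there is a vertex
$u\notin\{y,z\}$, non-adjacent to $z$, such that
\[
d(y)+2d(z)+d(u)\leq 4n-4.
\]
\end{lemma}

\begin{proof}
Since no cycle contains both $y$ and $z$,
\begin{equation}\label{eq:meet}
\text{every $(y,z)$-path shares an interior vertex with every $(z,y)$-path.}
\end{equation}
Thus deleting the interior of any one of these paths leaves a digraph that is not
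strong, so each interior has at least two vertices. In other words, $y$ and $z$
are non-adjacent and
\begin{equation}\label{eq:disjoint}
N^+(y)\cap N^-(z)=N^+(z)\cap N^-(y)=\emptyset.
\end{equation}
(This first observation is also Lemma 3.5 of \citealp{Dar20}.)

By Theorem~\ref{thm:menger}, there are $(y,z)$-paths $P$ and $P'=yu\ldots vz$
with disjoint interiors. We may take $P$ to be a shortest $(y,z)$-path in
$D-I(P')$. The digraph $D-I(P)$ has a $(u,v)$-path along $P'$, but by
\eqref{eq:meet} it has no $(z,y)$-path. So it has no $(z,u)$-path, or it has no
$(v,y)$-path. The second alternative becomes the first if we reverse all arcs and
interchange $y$ with $z$ and $u$ with $v$. This operation preserves degrees,
adjacency, the hypotheses, and the properties of $P$ and $P'$. Hence we may assume
that
\begin{equation}\label{eq:nopath}
D-I(P)\ \text{has no $(z,u)$-path.}
\end{equation}
Now $zu$ is not an arc by \eqref{eq:nopath}, and $uz$ is not an arc by
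\eqref{eq:disjoint}. So $u$ and $z$ are non-adjacent. Let $Q$ be a shortest
$(z,y)$-path in the strong digraph $D-u$, and put $p=|I(P)|$ and $q=|I(Q)|$.

By \eqref{eq:disjoint}, $N^+(y)$ and $N^-(z)$ are disjoint subsets of
$V(D)\setminus\{y,z\}$. Each of them contains only one vertex of $I(P)$, since
otherwise $P$ could be shortened. Together they therefore have at most
$(n-2-p)+2$ vertices. The same reasoning applies to $N^+(z)$, $N^-(y)$ and $Q$.
Thus
\begin{equation}\label{eq:first}
d^+(y)+d^-(z)\leq n-p,\qquad d^+(z)+d^-(y)\leq n-q.
\end{equation}

If $z\to w\to u$, then $w\in I(P)$ by \eqref{eq:nopath}. If $u\to w\to z$, then
$w\neq y$ and $yuwz$ is a $(y,z)$-path; as $Q$ avoids $u$, \eqref{eq:meet} gives
$w\in I(Q)$. Since $u$ and $z$ are non-adjacent, Lemma~\ref{lem:count}(i) with
$X=V(D)\setminus\{u,z\}$ yields
\begin{equation}\label{eq:second}
d^+(z)+d^-(u)\leq n-2+p,\qquad d^+(u)+d^-(z)\leq n-2+q.
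\end{equation}
When the four inequalities in \eqref{eq:first} and \eqref{eq:second} are added,
$p$ and $q$ cancel, and we obtain $d(y)+2d(z)+d(u)\leq 4n-4$.
\end{proof}

\begin{remark}
The bound in Lemma~\ref{lem:key} is attained. Take the complete digraph on
$\{a,b,s,t\}$ and delete the arc $st$; the result is 2-strong. Add vertices $y$
and $z$ with
\[
N^+(y)=\{a,s\},\quad N^-(y)=\{a,t\},\quad N^+(z)=\{b,s\},\quad N^-(z)=\{b,t\}.
\]
Each new vertex has two in-neighbours and two out-neighbours among the old ones,
so we get a 2-strong digraph with $n=6$. Since \eqref{eq:disjoint} holds, a cycle
through $y$ and $z$ would have the form $yw_1w_2zw_3w_4y$. The only candidates are
$ystzbay$ and $yabzsty$, and both need the deleted arc. The non-adjacent pairs are
$\{y,z\}$, $\{y,b\}$ and $\{z,a\}$, with degree sums $8$, $12$ and $12$. Any two of
these sums add up to at least $20=4n-4$.
\end{remark}

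\section{Proof of Theorem \ref{thm:main}}

For convenience, we state the theorem again.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{Every 2-strong digraph on
$n\geq 3$ vertices that satisfies condition $(M)$ is Hamiltonian.}

\begin{proof}
Let $D$ be such a digraph. By $(M)$, at most one pair of non-adjacent vertices has
degree sum at most $2n-2$. Let $\{y,z\}$ be this pair if it exists, and any pair
of distinct vertices otherwise.

Some cycle contains both $y$ and $z$. If not, Lemma~\ref{lem:key} would give two
different non-adjacent pairs whose degree sums add up to at most $4n-4$, contrary
to $(M)$.

Let $C$ be a longest cycle among those containing $y$ and $z$. Then $C$ is
maximal. If $C$ were not spanning, Lemma~\ref{lem:BT} would give a non-adjacent
pair with degree sum at most $2n-2$ and with one vertex outside $C$. This pair
would differ from $\{y,z\}$, which is impossible. Hence $C$ is spanning, and $D$ is
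Hamiltonian.
\end{proof}

\end{document}
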